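\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\om}{\omega}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\tG}{\tilde G}
\newcommand{\tM}{\tilde M}
\newcommand{\tE}{\tilde E}
\newcommand{\te}{\tilde e}

\begin{document}

\title{A short proof of the quotient theorems\\ for multiplicative forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cabrera and Ortiz showed that, on a source-connected Lie groupoid, the differential conditions for a multiplicative form to descend to a quotient can be checked on the Lie algebroid. We give a short and elementary proof. The central observation is that contraction with the form obeys a linear differential equation along right-invariant flows, so its rank cannot change. This step needs no involutivity, and it gives a sharper statement: a multiplicative form has constant rank exactly when its infinitesimal counterpart does.
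\end{abstract}

\tableofcontents

\section{Introduction}

This note is about pushing a multiplicative $k$-form $\om$ on a Lie groupoid $G\rra M$ down to a quotient of $G$. The quotient is either a given fibration $\q:G\to\tG$ or the leaf space of $\Ker\om$. The aim is to decide whether $\om$ descends by looking only at the linear form $\Lie(\om)$ that it induces on the Lie algebroid \cite{BC,BCWZ}. For $k=2$, such quotients produce symplectic and presymplectic groupoids integrating reduced Poisson and Dirac structures.

\medskip

{\bf Earlier work.} For Dirac structures whose kernel has constant rank, Jotz Lean and Ortiz \cite{JO} described $\Ker\om$ through their integration theorem for morphic foliations, which concerns source-simply-connected groupoids. Cabrera and Ortiz \cite{CO} treated all degrees and all source-connected groupoids.

The hard step in \cite{CO} is to show that $\Ker\om$ has constant rank (Proposition 3.13 there). It is done by constructing a foliation of $M$, a flat partial connection and local quotient algebroids. Each arrow is then reached by a broken flow of invariant sections, and kernel vectors are transported by integrating a cocycle on $TG\oplus\dots\oplus TG$. We know of no other proof in this generality.

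\medskip

{\bf Main results and outline.} Let $G$ be source-connected. We prove the main theorems of \cite{CO} with no extra hypotheses:
\begin{itemize}
\item If $\Lie(\om)$ is $\Lie(\q)$-basic, then $\om$ is $\q$-basic (Theorem \ref{thm:basic}, which is \cite[Thm.~3.10]{CO}).
\item If $\Ker\Lie(\om)$ has constant rank and lies in $\Ker d\Lie(\om)$, then $\Ker\om$ has constant rank and lies in $\Ker d\om$ (Theorem \ref{thm:kernel}, which contains \cite[Prop.~3.13, Thm.~3.15]{CO}).
\end{itemize}
In both cases the quotient of $(G,\om)$, when it exists, integrates the infinitesimal quotient.

Section \ref{sec:lin} computes the kernel of a linear form. For completeness it also gives a brief proof of the two algebroid theorems of \cite{CO}, which is not needed afterwards. Section \ref{sec:mult} proves the main theorems, and Section \ref{sec:ex} contains examples.

\medskip

{\bf Comments on the method.} None of the constructions listed above is used. Two observations replace them. First, the map $\om^\flat(V)=i_V\om$ satisfies an equation
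$$(L_X\om)^\flat=\om^\flat N+B\,\om^\flat$$
for \emph{every} right-invariant vector field $X$, and such an equation preserves rank. Second, this argument works for forms of mixed degree. Applying it to $\om$ and to $\om+d\om$ gives $\Ker\om\subset\Ker d\om$ by counting dimensions.

The pointwise description of the kernels and the plan of moving away from the units along right-invariant flows come from \cite{CO}. The identities \eqref{eq:structure} are well known \cite{BCWZ,BC,CSS}. Controlling a rank by a linear differential equation is a classical device in the theory of singular foliations \cite{H,GY}. Our contribution is the equation above and the way it is used. All the facts about multiplicative forms that we need are proved below.

\subsection*{Conventions on forms and quotients}

A form may have mixed degree unless a degree is specified. Its {\bf kernel} is $\Ker\om=\{V: i_V\om=0\}$. For a $k$-form, comparing degrees gives
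$$\Ker(\om+d\om)=\Ker\om\cap\Ker d\om .$$
Note that a form on a vector space $U\oplus U'$ vanishes iff all its contractions with $U$ vanish and it restricts to zero on $U'$.

We use the terminology of \cite{CO}. A {\bf simple quotient} of a manifold is a surjective submersion $q$ with connected fibers. A form is {\bf $q$-horizontal} if its kernel contains $\Ker Tq$. It is {\bf $q$-basic} if it equals $q^*\tilde\om$, and then we write $\tilde\om=q_*\om$. Cartan's formula gives two standard facts about a $k$-form $\om$:
\begin{enumerate}
\item[(a)] $\om$ is $q$-basic iff $\om+d\om$ is $q$-horizontal;
\item[(b)] if $\Ker\om$ has constant rank and lies in $\Ker d\om$, then it is involutive.
\end{enumerate}
A $k$-form on a vector bundle or Lie groupoid is {\bf kernel-reducible} if it satisfies the hypotheses of (b) and the projection to the leaf space is a simple quotient of that vector bundle or groupoid, as defined below.

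Spaces of arrows may be non-Hausdorff, while bases and source fibers are Hausdorff. Flows are taken for short times inside charts.

\section{Linear forms on vector bundles and Lie algebroids}\label{sec:lin}

\subsection{Preliminaries: the kernel of a linear form}

Let $p:E\to M$ be a vector bundle. A bundle map $\mu:E\to\wedge^\bullet T^*M$ defines a form $\Lambda_\mu$ on $E$, whose value at $a\in E$ is $p^*\mu(a)$. The {\bf linear form} with {\bf components} $(\mu,\eta)$ is
$$\sigma=d\Lambda_\mu+\Lambda_\eta .$$
For a $k$-form, $\mu$ has degree $k-1$ and $\eta$ has degree $k$. The components of $d\sigma$ are $(\eta,0)$. For $e\in\Gamma(E)$ we put
$$De=d\mu(e)+\eta(e),\qquad K=\Ker\mu,\qquad F=\{v\in TM: i_v\mu(b)=0\text{ for all }b\}.$$
Write $a^\uparrow$ for the vertical vector defined by $a\in E$. In a local frame $\{e_j\}$ with fiber coordinates $u^j$ we have $\sigma=\sum_j\big(du^j\wedge\mu(e_j)+u^jDe_j\big)$, so
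\begin{equation}\label{eq:lin}
i_{a^\uparrow}\sigma=p^*\mu(a),\qquad e^*\sigma=De .
\end{equation}

\begin{lemma}\label{lem:lin}
Under $T_{0_x}E=E_x\oplus T_xM$ we have $\Ker\sigma_{0_x}=K_x\oplus F_x$. Moreover, $\Ker\sigma$ has constant rank $r$ iff $\dim K_x+\dim F_x=r$ for all $x$ and
\begin{equation}\label{eq:cond}
i_vDe\in\Img\mu\qquad\text{for all }v\in F,\ e\in\Gamma(E).
\end{equation}
In this case $K$, $F$ and $\Img\mu$ are subbundles.
\end{lemma}

\begin{proof}
A tangent vector at $e(x)$ is uniquely of the form $V=a^\uparrow+Te(v)$. By \eqref{eq:lin}, the contraction of $i_V\sigma$ with $b^\uparrow$ is $-p^*i_v\mu(b)$, and its pullback by $e$ is $\mu(a)+i_vDe$. Hence
$$V\in\Ker\sigma\iff v\in F_x\ \text{ and }\ \mu(a)+i_vDe=0 .$$
Taking $e=0$ gives the first claim. In general we get
$$\dim\Ker\sigma_{e(x)}=\dim K_x+\dim\{v\in F_x: i_vDe\in\Img\mu\},$$
which gives the second. Finally, $\dim K_x$ and $\dim F_x$ are upper semicontinuous. If their sum is constant, both are locally constant.
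\end{proof}

A {\bf simple quotient of $E$} is a fiberwise surjective bundle map $q:E\to\tE$ covering a simple quotient $q_M:M\to\tM$. Its fibers are affine bundles over the fibers of $q_M$, so it is a simple quotient of manifolds.

A section $e$ {\bf projects} to $\te\in\Gamma(\tE)$ if $q\circ e=\te\circ q_M$. Splitting $E\simeq\Ker q\oplus q_M^*\tE$ shows that every $\te$ arises in this way, and that projectable sections span each fiber of $E$. If $\tilde\sigma$ is linear with components $(\tilde\mu,\tilde\eta)$, then $q^*\tilde\sigma$ is linear with components
\begin{equation}\label{eq:pull}
\mu(a)=q_M^*\tilde\mu(qa),\qquad \eta(a)=q_M^*\tilde\eta(qa).
\end{equation}

A Lie algebroid structure $A=(E,\rho,[\cdot,\cdot])$ is {\bf $q$-basic} if $\tE$ has a Lie algebroid structure making $q$ a morphism. This means that anchors and brackets of projectable sections project to the anchors and brackets of their projections. That structure is then unique, and is denoted $q_*A$.

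\subsection{Quotients of morphic forms}

This subsection is independent of Section \ref{sec:mult}. It uses two results of \cite[\S\S2--3]{BC}. First, a $k$-form on $E$ is linear iff it is homogeneous of degree one under fiberwise scaling. In particular, $q_*\sigma$ is linear whenever $\sigma$ is linear and $q$-basic. Second, a linear $k$-form is {\bf $A$-morphic}, meaning that it defines a Lie algebroid morphism $TA\oplus\dots\oplus TA\to\mathbb R$, iff for all sections $e_1,e_2$
\begin{align}
i_{\rho(e_1)}\mu(e_2)&=-i_{\rho(e_2)}\mu(e_1),\label{eq:IM1}\\
\mu([e_1,e_2])&=L_{\rho(e_1)}\mu(e_2)-i_{\rho(e_2)}De_1,\label{eq:IM2}\\
\eta([e_1,e_2])&=L_{\rho(e_1)}\eta(e_2)-i_{\rho(e_2)}d\eta(e_1).\label{eq:IM3}
\end{align}

\begin{theorem}[{\cite[Thms.~2.24, 2.33]{CO}}]\label{thm:alg}
Let $\sigma$ be an $A$-morphic $k$-form.
\begin{enumerate}
\item If $A$ and $\sigma$ are basic for a simple quotient $q$, then $q_*\sigma$ is $q_*A$-morphic.
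\item If $\sigma$ is kernel-reducible with quotient map $q$, then $A$ is $q$-basic, and $q_*\sigma$ is $q_*A$-morphic with trivial kernel.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Lift $\te_1,\te_2$ to $e_1,e_2$. By \eqref{eq:pull}, equations \eqref{eq:IM1}--\eqref{eq:IM3} for $e_1,e_2$ are the pullbacks of those for $\te_1,\te_2$, and $q_M^*$ is injective.

(2) By (a), $\sigma$ is basic, and $\Ker q_*\sigma=0$ because $\Ker\sigma=\Ker Tq$. Lemma \ref{lem:lin} gives $F=\Ker Tq_M$ and shows that $\tilde\mu$ is injective. So, by \eqref{eq:pull}, a section $e$ is projectable iff $\mu(e)$ is basic, and it projects to $0$ iff $\mu(e)=0$.

Let $e_1,e_2$ be projectable, so that $\mu(e_2)$ and $De_1$ are basic. Contracting \eqref{eq:IM2} with $v\in\Gamma(F)$ leaves $i_{[\rho(e_1),v]}\mu(e_2)=0$. Since $e_2$ is arbitrary, $[\rho(e_1),\Gamma(F)]\subset\Gamma(F)$. The fibers of $q_M$ are connected, so the vector field $\rho(e_1)$ is projectable, and likewise $\rho(e_2)$. The right side of \eqref{eq:IM2} is therefore basic, and $[e_1,e_2]$ is projectable.

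If $e_1$ projects to $0$, then $\mu(e_1)$ and $De_1$ vanish. Then \eqref{eq:IM1} gives $\rho(e_1)\in\Gamma(F)$, and \eqref{eq:IM2} gives $\mu([e_1,e_2])=0$. Thus anchor and bracket descend to $\Gamma(\tE)$, where they inherit the Lie algebroid axioms. Now apply (1).
\end{proof}

\section{Multiplicative forms on Lie groupoids and their quotients}\label{sec:mult}

Let $G\rra M$ have source $s$, target $\tau$, unit map $1$ and multiplication $m$. Its Lie algebroid $A=\Lie(G)$ lives on $E=\Ker Ts|_M$, and $T_{1_x}G=E_x\oplus T_xM$. We write $e^R$ for the right-invariant vector field of $e\in\Gamma(E)$.

A form $\om$ on $G$ is {\bf multiplicative} if $m^*\om=pr_1^*\om+pr_2^*\om$ on the manifold $G^{(2)}$ of composable pairs. Then $\Lie(\om)$ is the linear form on $E$ with components
\begin{equation}\label{eq:comp}
\mu(e)=1^*(i_{e^R}\om),\qquad\eta(e)=1^*(i_{e^R}d\om),
\end{equation}
and we say that $(G,\om)$ {\bf integrates} $(A,\Lie(\om))$. Clearly $d\om$ is multiplicative too, and $\Lie(d\om)=d\Lie(\om)$. From now on $D$, $K$ and $F$ refer to $\Lie(\om)$.

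\subsection{Two preliminary lemmas}

\begin{lemma}\label{lem:structure}
If $\om$ is multiplicative, then $1^*\om=0$ and, for all $e\in\Gamma(E)$,
\begin{equation}\label{eq:structure}
i_{e^R}\om=\tau^*\mu(e),\qquad L_{e^R}\om=\tau^*De .
\end{equation}
At the units, $\Ker\om_{1_x}=K_x\oplus F_x=\Ker\Lie(\om)_{0_x}$.
\end{lemma}

\begin{proof}
Pulling back multiplicativity along $x\mapsto(1_x,1_x)$ gives $1^*\om=0$. Evaluating it on $e^R_g=Tm(e_{\tau(g)},0_g)$ and on vectors $V=Tm(T(1\circ\tau)V,V)$ in $T_gG$ gives the first identity in \eqref{eq:structure}. The same identity for $d\om$, together with Cartan's formula, gives the second.

Let $(a,v)\in E_x\oplus T_xM$ and $\beta=i_{(a,v)}\om$. The restriction of $\beta$ to $T_xM$ is $\mu(a)$, so $\beta=0$ forces $a\in K_x$. If $a\in K_x$, then $i_a\om=0$ and $i_b\beta=-\tau^*i_v\mu(b)$ for all $b\in E_x$. In that case $\beta=0$ iff $v\in F_x$.
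\end{proof}

\begin{lemma}\label{lem:spread}
Let $G$ be source-connected and let $S\subset\Gamma(E)$ span each fiber of $E$. Let $f$ be any function on $G$ that is locally constant along the integral curves of $e^R$ for every $e\in S$. Then $f(g)=f(1_{s(g)})$ for all $g\in G$.
\end{lemma}

\begin{proof}
Choose $e_1,\dots,e_n\in S$ giving a basis of $E_{\tau(g)}$, and let $\phi^j$ be the flow of $e_j^R$. By the inverse function theorem, the points $\phi^1_{t_1}\cdots\phi^n_{t_n}(g)$ fill a neighborhood of $g$ in its source fiber. So $f$ is locally constant on each source fiber.
\end{proof}

\subsection{Descent along a given quotient}

A {\bf simple quotient of $G$} is a Lie groupoid morphism $\q:G\to\tG$ with connected fibers, covering a simple quotient $q_M:M\to\tM$, such that $(\q,s):G\to\tG\times_{\tM}M$ is a surjective submersion. In particular $\q$ is a surjective submersion. Lifting vectors $(\tilde a,0)$ through $(\q,s)$ shows that the Lie algebroid morphism $q=\Lie(\q)$ is fiberwise surjective. So $q$ is a simple quotient of $E$, and $q_*A=\Lie(\tG)$.

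\begin{lemma}\label{lem:natural}
If $\om=\q^*\tilde\om$ is multiplicative, then so is $\tilde\om$, and $\Lie(\om)=q^*\Lie(\tilde\om)$.
\end{lemma}

\begin{proof}
To lift a composable pair $(\tilde g,\tilde h)$, first lift $\tilde h$ to some $h$, and then lift $(\tilde g,\tau(h))$ through $(\q,s)$. The same recipe lifts tangent vectors, so $G^{(2)}\to\tG^{(2)}$ is a surjective submersion. The multiplicativity equation for $\om$ is the pullback under this map of the one for $\tilde\om$, which therefore holds. By \eqref{eq:comp}, the components of $\Lie(\om)$ and $\Lie(\tilde\om)$ are related by \eqref{eq:pull}.
\end{proof}

\begin{theorem}\label{thm:basic}
Let $G$ be source-connected, $\om$ a multiplicative $k$-form and $\q:G\to\tG$ a simple quotient, with $q=\Lie(\q)$. If $\Lie(\om)$ is $q$-basic, then $\om$ is $\q$-basic and $(\tG,\q_*\om)$ integrates $(q_*A,q_*\Lie(\om))$.
\end{theorem}

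\begin{proof}
Put $\theta=\om+d\om$. It is multiplicative, and $\Lie(\theta)=\Lie(\om)+d\Lie(\om)$ equals $q^*\alpha$ for some form $\alpha$. By (a) and Lemma \ref{lem:natural}, it suffices to show that $\theta$ is $\q$-horizontal.

This holds at the units. Indeed, on $E_x\oplus T_xM$ the maps $T_{1_x}\q$ and $T_{0_x}q$ coincide, and so do the kernels of $\theta$ and $\Lie(\theta)$, by Lemma \ref{lem:structure}.

Now let $e$ project to $\te$. Then $e^R$ is $\q$-related to $\te^R$, so its flow $\phi_t$ preserves $\Ker T\q$. By \eqref{eq:structure} and \eqref{eq:lin},
$$L_{e^R}\theta=\tau^*e^*q^*\alpha=\q^*(\tilde\tau^*\te^*\alpha),$$
which is horizontal. Hence $\phi_t^*\theta-\theta$ is horizontal, and $\theta$ is horizontal at $g$ iff it is horizontal at $\phi_t(g)$. Apply Lemma \ref{lem:spread} to the indicator function of the set where $\theta$ is horizontal, with $S$ the projectable sections.
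\end{proof}

\subsection{Descent along the kernel}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:rank}
Let $G$ be source-connected and let $\om$ be a multiplicative form, possibly of mixed degree. If $\Ker\Lie(\om)$ has constant rank $r$, then so does $\Ker\om$.
\end{proposition}

\begin{proof}
Write $\om^\flat:TG\to\wedge^\bullet T^*G$ for the map $V\mapsto i_V\om$. Its kernel has dimension $r$ at the units, by Lemma \ref{lem:structure}. By Lemma \ref{lem:spread}, it is enough to show that its rank is locally constant along the flow of $X=e^R$, for each $e\in\Gamma(E)$.

By Lemma \ref{lem:lin}, $F$ and $\Img\mu$ are subbundles and $v\mapsto i_vDe$ maps the first into the second. So there is a bundle map $\nu:TM\to E$ with $\mu(\nu v)=i_vDe$ for all $v\in F$. Define $N:TG\to TG$ by $NV=(\nu\,T\tau V)^R$, and let $H$ be the subbundle $(T\tau)^{-1}F$ of $TG$. For $V\in H$, the identities \eqref{eq:structure} give
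$$i_VL_X\om=\tau^*(i_{T\tau V}De)=\tau^*\mu(\nu\,T\tau V)=i_{NV}\om .$$
Thus $(L_X\om)^\flat-\om^\flat N$ vanishes on $H$.

Let $P:\wedge^\bullet T^*G\to\operatorname{Hom}(\tau^*E,\wedge^\bullet T^*G)$ be the map $P(\beta)(b)=i_{b^R}\beta$. By \eqref{eq:structure} again,
$$P(\om^\flat V)(b)=-\tau^*\big(i_{T\tau V}\mu(b)\big),$$
so $H=\Ker(P\om^\flat)$. Hence $P\om^\flat$ identifies $TG/H$ with a subbundle of its target. In any chart of $G$, a smooth bundle map vanishing on $H$ therefore equals $CP\om^\flat$ for some smooth bundle map $C$. Setting $B=CP$, we obtain
\begin{equation}\label{eq:key}
(L_X\om)^\flat=\om^\flat N+B\,\om^\flat .
\end{equation}

Fix $g\in G$, let $\phi_t$ be the flow of $X$, and put $W(t)=(\phi_t^*\om)^\flat|_g$. This linear map has the same rank as $\om^\flat$ at $\phi_t(g)$. Pulling \eqref{eq:key} back by $\phi_t$ gives the matrix equation
$$\dot W=W\,N(t)+B(t)\,W .$$
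Its solution is $W(t)=Y(t)W(0)Z(t)$, where $\dot Y=B(t)Y$, $\dot Z=ZN(t)$, and $Y(0)$, $Z(0)$ are identity matrices. The fundamental solutions $Y(t)$ and $Z(t)$ are invertible, so $W(t)$ has constant rank.
\end{proof}

Applying the proposition twice yields the kernel theorem.

\begin{theorem}\label{thm:kernel}
Let $G$ be source-connected and $\om$ a multiplicative $k$-form. Suppose that $\sigma=\Lie(\om)$ has kernel of constant rank $r$, contained in $\Ker d\sigma$. (This holds whenever $\sigma$ is kernel-reducible.)
\begin{enumerate}
\item $\Ker\om$ has constant rank $r$ and lies in $\Ker d\om$. It is therefore tangent to a regular foliation $\mathcal F$.
\item If $\q:G\to\tG=G/\mathcal F$ is a simple quotient of $G$, then $\om$ and $\sigma$ are kernel-reducible, $q=\Lie(\q)$ is the quotient of $A$ by $\Ker\sigma$, and $(\tG,\q_*\om)$ integrates $(q_*A,q_*\sigma)$.
\end{enumerate}
\end{theorem}

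\begin{proof}
(1) The forms $\Lie(\om)=\sigma$ and $\Lie(\om+d\om)=\sigma+d\sigma$ have the same kernel, of rank $r$. By Proposition \ref{prop:rank}, both $\Ker\om$ and $\Ker\om\cap\Ker d\om$ have rank $r$, so they are equal. Involutivity follows from (b).

(2) By (1), $\om$ is kernel-reducible, and by (a) it is $\q$-basic. Lemma \ref{lem:natural} shows that $\q_*\om$ is multiplicative and that $\sigma=q^*\Lie(\q_*\om)$. In particular $\Ker Tq\subset\Ker\sigma$. This is an equality, because $\Ker Tq$ has rank $\dim E-\dim\tE=\dim G-\dim\tG=r$. The fibers of $q$ are connected, so they are the leaves of $\Ker\sigma$. Thus $q$ is the quotient by $\Ker\sigma$, with $q_*A=\Lie(\tG)$ and $q_*\sigma=\Lie(\q_*\om)$.
\end{proof}

\begin{remark}
The converse of Proposition \ref{prop:rank} also holds. If $\Ker\om$ has constant rank $r$, then $\dim K_x+\dim F_x=r$ by Lemma \ref{lem:structure}. Extend a given $v\in F_x\subset T_{1_x}G$ to a local section $V$ of $\Ker\om$. Then
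$$0=L_{e^R}i_V\om=i_{[e^R,V]}\om+i_V\tau^*De .$$
Restricting this to $T_xM$ gives $i_vDe=-\mu(a)$, where $a$ is the $E_x$-component of $[e^R,V]$ at $1_x$. This is \eqref{eq:cond}, so $\Ker\Lie(\om)$ has constant rank $r$.
\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}[Dirac structures, cf.\ \cite{JO,CO}]
Let $(G,\om)$ be a source-connected presymplectic groupoid integrating an untwisted Dirac structure $L\subset TM\oplus T^*M$. Here $E=L$, $\mu$ is the projection to $T^*M$, $\eta=0$, and both $K$ and $F$ are copies of $L\cap TM$. Suppose that $L\cap TM$ has constant rank $n$. Then it is involutive and $\Img\mu$ is its annihilator, which gives \eqref{eq:cond}. So $\Ker\om$ is tangent to a foliation of dimension $2n$. If its leaf space is a simple quotient of $G$, it is a symplectic groupoid.
\end{example}

\begin{example}[The role of the hypotheses]
On the pair groupoid of $\mathbb R^3$, take $\om=\tau^*\beta-s^*\beta$ with $\beta=e^z\,dx\wedge dy$. The kernels of $\om$ and $\Lie(\om)$ have constant rank $2$, but neither lies in the kernel of the differential of the form. So Proposition \ref{prop:rank} covers cases outside \cite[Prop.~3.13]{CO}.

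Source-connectedness cannot be dropped. Let $(M,\beta)$ be symplectic of positive dimension, let $G=\mathbb Z\times M$ be the trivial bundle of groups, and put $\om=n\beta$ on $\{n\}\times M$. Then $\Lie(\om)=0$, while the rank of $\om$ is not constant.
\end{example}

\end{document}
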